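\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\cP{\mathcal P}
\newcommand\cG{\mathcal G}
\newcommand\frg{\mathfrak g}
\newcommand\frc{\mathfrak c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
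\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title[Characteristic quotients of $F_2$]{Symplectic and orthogonal characteristic quotients of the free group of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lubotzky and Tiep discovered that the free group $F_2$ has characteristic subgroups with finite simple quotient. Their quotients have Lie type $A_2$, which leaves the question of which other Lie types occur.

We show that each of the series $B_n$, $C_n$ and $D_n$ occurs, for all $n$ in an infinite arithmetic progression and over every finite field of sufficiently large characteristic. The quotients are reductions of local systems on a punctured elliptic curve that are fixed by $\GL_2(\ZZ)$. We construct these from a single rigid local system by isogenies and convolution, and we determine their monodromy groups.
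\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Review of simple characteristic quotients}
Let $F_n$ be the free group of rank $n$. A group $S$ is a \emph{characteristic quotient} of $F_n$ if there is a surjection $F_n\to S$ whose kernel is stable under $\Aut(F_n)$. Equivalently, $\Aut(F_n)$ has a fixed point on the set of generating $n$-tuples of $S$ modulo $\Aut(S)$.

Suppose that $S$ is finite, simple and nonabelian. For $n\geq3$, Wiegold's conjecture predicts that this action is transitive, so that it has no fixed point; see \cite{Lu}. For $n=2$ the action preserves the class of the commutator up to inversion. Whether it can have a fixed point remained open until Chen, Lubotzky and Tiep \cite{CLT} proved the following:
\begin{enumerate}
\item $\SL_3(q)$ and $\SU_3(q)$, and hence their simple quotients, are characteristic quotients of $F_2$ for all $q\geq7$.
\item No simple group $\PSL_2(q)$ is a characteristic quotient of $F_2$.
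\end{enumerate}
Their examples are specializations of the Burau representation of the braid group on four strands. Earlier, Funar and Lochak \cite{FL} had obtained simple characteristic quotients of closed surface groups from quantum representations. Alternating characteristic quotients of $F_2$ have been constructed in a preprint of Hanany, which we cite from memory and do not use.

\subsection{Motivation and goal of the paper}
In view of these results one would like to know which Lie types occur among the simple characteristic quotients of $F_2$. We know of no example in the literature outside type $A$. In this paper we show that all three remaining classical series occur, each in a set of ranks of positive lower density.

\begin{maintheorem}
There are positive integers $n_0,a,b$ with the following property. Let $n\geq n_0$, and let $q$ be any power of a prime $p$ that is sufficiently large in terms of $n$.
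\begin{itemize}
\item[(B)] If $n\equiv a\pmod b$, then $\Omega_{2n+1}(q)$ is a characteristic quotient of $F_2$.
\item[(C)] If $2^{12}$ divides $n$, then $\PSp_{2n}(q)$ is a characteristic quotient of $F_2$.
\item[(D)] If $2^{11}$ divides $n$, then at least one of $\mathrm P\Omega^+_{2n}(q)$ and $\mathrm P\Omega^-_{2n}(q)$ is a characteristic quotient of $F_2$.
\end{itemize}
\end{maintheorem}

In geometric terms, each of these simple groups is the deck group of a Galois cover of the torus, branched only at the origin, to which every element of $\GL_2(\ZZ)$ lifts.

\subsection{Method of construction}
Let $E$ be a complex elliptic curve and $U=E-\{0\}$. Then $\pi_1(U)=F_2$, and by Nielsen's theorem the linear action of $\GL_2(\ZZ)$ on the torus $E$ identifies $\GL_2(\ZZ)$ with $\Out(F_2)$. As in \cite{FL} and \cite{CLT}, strong approximation reduces the problem to finding local systems on $U$ that have large monodromy and are fixed by this group.

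Rigidity provides a first example: a local system that is determined by its local data inherits the symmetries of these data. We use this once, in rank three. After that we use only operations defined by the group law of $E$, which automatically commute with $\GL_2(\ZZ)$. These are convolution and direct image under the multiplication maps $[N]$. Our local systems have the form
\[
V_0*[N_1]_*V*\cdots*[N_s]_*V .
\]
The Tannakian formalism for convolution is due to Katz \cite{KaE} for elliptic curves over finite fields and to Kr\"amer and Weissauer \cite{KW} for complex abelian varieties. The monodromy of elliptic convolutions has been studied by Collas, Dettweiler, Reiter and Sawin \cite{CDRS}.

The isogenies serve three purposes. They make the Tannaka groups of the factors independent, so that the convolution is irreducible. They increase the rank without changing the vanishing cycles at the origin, which forces the monodromy group to be a full classical group. Finally, the rank is an affine function of $N_1^2+\cdots+N_s^2$, so it runs through an arithmetic progression.

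\subsection{Open problems}
Our theorem is not a classification. We do not obtain every large rank, and we do not make the bound on $p$ explicit. In type $D$ we do not determine the sign. The method relies on the rank being large, so it says nothing about the exceptional groups.

\subsection{Organization of the paper}
In \S\ref{s:conv} we collect the properties of convolution that we need. In \S\ref{s:state} we state the three theorems from which the Main Theorem follows. The local systems that serve as input are constructed in \S\ref{s:example}. The three theorems are proved in \S\S\ref{s:proof}--\ref{s:finite}, and the Main Theorem is deduced in \S\ref{ss:main}. The appendix contains a lemma on sums of squares.

\section{Convolution on an elliptic curve}\label{s:conv}

All sheaves are sheaves of complex vector spaces for the analytic topology. We fix a transcendental number $t\in\CC$. Let $j\colon U\to E$ be the inclusion and let $u\in\pi_1(U)$ be a small loop around $0$. The normal subgroup generated by $u$ is the commutator subgroup. In particular, every rank one local system on $U$ extends to $E$. The letter $\eta$ always denotes such a local system. The \emph{monodromy group} of a local system is the Zariski closure of the image of $\pi_1(U)$.

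\subsection{The category $\cP$}
Let $\cP$ be the category of finite direct sums of the following simple perverse sheaves on $E$:
\begin{itemize}
\item the skyscraper sheaf $\delta$ at $0$;
\item the middle extensions $j_*V[1]$, where $V$ is an irreducible local system on $U$ of rank at least $2$.
\end{itemize}
These are exactly the simple perverse sheaves that are lisse on $U$ but not on $E$. We often write $V$ for $j_*V[1]$.

For $K\in\cP$ let $r(K)$ be the rank of $K$ on $U$, let $\chi(K)$ be its Euler characteristic, and let $\Phi(K)$ be its space of vanishing cycles at $0$, with its monodromy. We have $\Phi(j_*V[1])\cong V/V^u$ and $\chi(K)=\dim\Phi(K)$. Thus $\chi(V)$ is the rank of $u-1$ on $V$, and it is positive. An irreducible local system of rank at least $2$ has no invariants or coinvariants, so
\begin{equation}\label{vanish}
H^i(E,K\otimes\eta)=0\qquad\text{for all }K\in\cP,\text{ all }\eta\text{ and all }i\neq0.
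\end{equation}

Let $\mathrm{add}\colon E\times E\to E$ be the group law, and put $K*L=R\,\mathrm{add}_*(K\boxtimes L)$.

\begin{lemma}\label{l:conv}
Let $K,L\in\cP$.
\begin{enumerate}
\item The convolution $K*L$ lies in $\cP$.
\item We have $\chi(K*L)=\chi(K)\chi(L)$ and $r(K*L)=r(K)\chi(L)+\chi(K)r(L)$.
\item We have $\Phi(K*L)\cong\Phi(K)\otimes\Phi(L)$, compatibly with monodromy.
\item Suppose that $K=j_*V[1]$ and $L=j_*V'[1]$, where $V$ and $V'$ carry nondegenerate invariant bilinear forms of signs $\epsilon$ and $\epsilon'$. Then the local system $(K*L)[-1]|_U$ carries such a form of sign $-\epsilon\epsilon'$.
\end{enumerate}
\end{lemma}

Here the sign is $+1$ for a symmetric form and $-1$ for an alternating form.

\begin{proof}
(1) The decomposition theorem holds for arbitrary semisimple perverse sheaves and projective morphisms of complex varieties \cite{Mo}. Hence $K*L$ is a direct sum of shifts of simple perverse sheaves. It is lisse on $U$, because the pairs $(E,\{0,x\})$, $x\in U$, form a topologically locally trivial family.

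Since $\mathrm{add}^*\eta\cong\eta\boxtimes\eta$, the K\"unneth formula shows that $K*L$ satisfies \eqref{vanish}. A shift of $\eta^{-1}$ has cohomology in three degrees after twisting by $\eta$, so it cannot be a summand. A simple object of $\cP$ has $H^0\neq0$, so no nontrivial shift of it can be a summand. This proves (1).

(2) The first formula follows from the K\"unneth formula. The stalk of $K*L$ at $x\neq0$ is the cohomology of $E$ with coefficients in the complex whose stalk at $y$ is $K_y\otimes L_{x-y}$. The Euler characteristic of $K_y$ is $-r(K)$ for $y\neq0$ and $-r(K)+\chi(K)$ for $y=0$. The same holds for $L$. Since $E$ has Euler characteristic zero, the stalk $(K*L)_x$ has Euler characteristic $-\chi(K)r(L)-r(K)\chi(L)$.

(3) Vanishing cycles commute with proper direct image. On $\mathrm{add}^{-1}(0)$ the vanishing cycles of $K\boxtimes L$ are supported at $(0,0)$, since $K\boxtimes L$ is lisse near every other point. At $(0,0)$ they are $\Phi(K)\otimes\Phi(L)$, by the Thom--Sebastiani theorem for constructible complexes \cite{Ma}.

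(4) At each of the points $0$ and $x$, one of the two factors in the proof of (2) is lisse. Hence the fiber at $x$ is the first cohomology group of the middle extension of $y\mapsto V_y\otimes V'_{x-y}$. Cup product gives a perfect pairing of sign $-\epsilon\epsilon'$ on this group, and this pairing is locally constant in $x$.
\end{proof}

\subsection{Tannaka groups}
By \cite{KW}, semisimple perverse sheaves on $E$, taken modulo those of Euler characteristic zero, form a neutral Tannakian category under convolution. The unit is $\delta$, the dimension of $K$ is $\chi(K)$, and the dual of $K$ is $K^\vee=[-1]^*\mathbb DK$, where $\mathbb D$ is Verdier duality. By Lemma \ref{l:conv}, $\cP$ is a full Tannakian subcategory. For $K\in\cP$ let $\cG(K)$ be the Tannaka group of the subcategory generated by $K$. It is a reductive group.

\begin{lemma}\label{l:conn}
For every $K\in\cP$ the group $\cG(K)$ is connected and semisimple.
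\end{lemma}

\begin{proof}
For $M\neq0$ put $\mu(M)=r(M)/\chi(M)$. By Lemma \ref{l:conv}(2) we have $\mu(M*M')=\mu(M)+\mu(M')$. Moreover $\mu(M)>0$ for every simple $M\neq\delta$, and the value of $\mu$ on a direct sum is a weighted average of its values on the summands.

Suppose that $M$ is a nontrivial irreducible representation of the component group. The convolution powers of $M$ involve only finitely many simple objects, so $\mu(M^{*k})=k\mu(M)$ is bounded. This is absurd. If $M$ is a nontrivial character, then $M*M^\vee=\delta$ gives $\mu(M)=0$, which is again absurd.
\end{proof}

Each simple ideal of $\Lie\cG(K)$ is a nontrivial irreducible representation of $\cG(K)$, and so corresponds to a simple object $M\neq\delta$ of $\cP$. Let $\Sigma(K)$ be the set of the ranks $r(M)$ of these objects. It is a finite set of positive integers. The following is a form of Goursat's lemma.

\begin{lemma}\label{l:goursat}
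Let $K_0,\dots,K_s\in\cP$. Then $\Sigma(\bigoplus K_i)=\bigcup\Sigma(K_i)$. If the sets $\Sigma(K_i)$ are pairwise disjoint, then $\cG(\bigoplus K_i)=\prod\cG(K_i)$.
\end{lemma}

\begin{proof}
The group $\cG=\cG(\bigoplus K_i)$ is a closed subgroup of $\prod\cG(K_i)$ that maps onto each factor. It is connected and semisimple. Therefore $\Lie\cG(K_i)$, as a representation of $\cG$, is the sum of a subset $I_i$ of the simple ideals of $\Lie\cG$, and every simple ideal belongs to some $I_i$. This gives the first assertion.

If the $\Sigma(K_i)$ are disjoint, so are the $I_i$. Then $\cG$ has the same dimension as the connected group $\prod\cG(K_i)$, and the two are equal.
\end{proof}

\subsection{Twists and isogenies}
The functor $K\mapsto K\otimes\eta$ is a tensor autoequivalence of $\cP$ that preserves ranks. Hence
\begin{equation}\label{twist}
\Sigma(K\otimes\eta)=\Sigma(K).
\end{equation}

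\begin{lemma}\label{l:isog}
For $N\geq1$, the direct image $[N]_*$ is a fully faithful tensor functor $\cP\to\cP$. It preserves simple objects, and
\[
r([N]_*K)=N^2r(K),\qquad \Phi([N]_*K)\cong\Phi(K),\qquad \Sigma([N]_*K)=N^2\Sigma(K).
\]
A nondegenerate invariant bilinear form on $V$ induces one of the same sign on $[N]_*V$.
\end{lemma}

\begin{proof}
The map $[N]$ is a group homomorphism and an \'etale Galois cover of degree $N^2$. So $[N]_*$ commutes with convolution, and it preserves semisimplicity and bilinear forms. The sheaf $[N]_*K$ is lisse on $U$, with the stated rank and vanishing cycles. It satisfies \eqref{vanish} by the projection formula, so it lies in $\cP$.

Write $\tau_e$ for translation by $e$. For $K,L\in\cP$ we have
\[
\Hom([N]_*K,[N]_*L)=\bigoplus_{e\in E[N]}\Hom(\tau_{e*}K,L).
\]
For $e\neq0$ every constituent of $\tau_{e*}K$ is singular at $e$, whereas $L$ is lisse there. So only $e=0$ contributes, and $[N]_*$ is fully faithful. It therefore preserves simple objects and identifies the tensor category generated by $K$ with the one generated by $[N]_*K$. This gives the formula for $\Sigma$.
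\end{proof}

\section{Invariant local systems---Statement of main results}\label{s:state}

\subsection{Admissible local systems}
The group $\GL_2(\ZZ)$ acts on $E$ by automorphisms of real Lie groups, and $\Aut(\CC/\QQ(t))$ acts on the coefficients. Both actions preserve $\cP$ and $\chi$, and both commute with convolution and with the functors $[N]_*$. We call an object of $\cP$ \emph{invariant} if its isomorphism class is fixed by both groups.

\begin{definition}
An irreducible local system $V$ on $U$ of rank at least $2$ is \emph{admissible} if
\begin{enumerate}
\item $V$ is invariant;
\item $V$ is self-dual;
\item every eigenvalue of $u$ on $V$ is an integral power of $t$.
\end{enumerate}
We write $\epsilon(V)$ for the sign of its invariant form. We say that $V$ has \emph{no self-twist} if $V\otimes\eta\cong V$ only for trivial $\eta$.
\end{definition}

\begin{theorem}\label{t:construct}
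Let $V_0$ and $V$ be admissible, and suppose that $V_0$ has no self-twist. There is a finite set $Q$ of positive rational numbers with the following property. Let $N_1,\dots,N_s$ be positive integers such that
\begin{equation}\label{generic}
N_i^2\notin Q\ \text{ for all }i,\qquad N_i^2/N_k^2\notin Q\ \text{ for all }i\neq k,
\end{equation}
and put $V_{\underline N}=V_0*[N_1]_*V*\cdots*[N_s]_*V$.
\begin{enumerate}
\item $V_{\underline N}$ is an admissible local system with no self-twist, and
\[
\epsilon(V_{\underline N})=\epsilon(V_0)\,(-\epsilon(V))^s.
\]
\item We have $\chi(V_{\underline N})=\chi(V_0)\chi(V)^s$ and
\[
r(V_{\underline N})=r(V_0)\chi(V)^s+\chi(V_0)\,r(V)\,\chi(V)^{s-1}(N_1^2+\cdots+N_s^2).
\]
\item If $u$ is not unipotent on $V_0$, then it is not unipotent on $V_{\underline N}$.
\end{enumerate}
\end{theorem}

\subsection{Monodromy and finite quotients}
The Euler characteristic in Theorem \ref{t:construct} does not depend on the $N_i$. So the next result applies as soon as $\sum N_i^2$ is large.

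\begin{theorem}\label{t:mono}
Let $V$ be admissible with no self-twist, and suppose that $r(V)>32\chi(V)^2$. Then the neutral component of the monodromy group of $V$ is $\SO(V)$ if $\epsilon(V)=1$, and $\Sp(V)$ if $\epsilon(V)=-1$.
\end{theorem}

\begin{theorem}\label{t:finite}
Let $V$ be as in Theorem \ref{t:mono}, of rank $d$, and suppose that $u$ is not unipotent on $V$. Then for every sufficiently large prime $p$ and every power $q$ of $p$, the following group is a characteristic quotient of $F_2$:
\begin{itemize}
\item $\PSp_d(q)$, if $\epsilon(V)=-1$;
\item $\Omega_d(q)$, if $d$ is odd;
\item $\mathrm P\Omega^+_d(q)$ or $\mathrm P\Omega^-_d(q)$, if $\epsilon(V)=1$ and $d$ is even.
\end{itemize}
\end{theorem}

\section{Example: a local system of rank three}\label{s:example}

In this section we construct the admissible local systems to which Theorem \ref{t:construct} will be applied. They all come from one local system of rank three. Up to a twist and a change of parameter, this is the Burau representation used in \cite{CLT}. We derive its properties directly from rigidity.

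\subsection{Three reflections}
Let $\Delta=\langle a,b,c\mid a^2=b^2=c^2=1\rangle$. Its subgroup of words of even length is free on $x=ab$ and $y=bc$, and $xy^{-1}x^{-1}y=(abc)^2$. We identify this subgroup with $\pi_1(U)$ in such a way that $u=(abc)^2$.

Define a $3\times3$ matrix $(c_{ik})$ by
\[
c_{ii}=2,\qquad c_{ik}=1+t^{-1}\ \ (i<k),\qquad c_{ik}=1+t\ \ (i>k).
\]
Let $a,b,c$ act on $B=\CC^3$ by the reflections $R_1,R_2,R_3$ given by $R_ie_k=e_k-c_{ik}e_i$. Let $C_+$ and $C_-$ be the strictly upper and strictly lower triangular parts of $(c_{ik})$. Matrix multiplication gives
\[
(1+C_+)R_1R_2R_3=-(1+C_-).
\]
All entries of $t(1+C_+)+(1+C_-)$ are equal to $1+t$, so $t-R_1R_2R_3$ has rank one. Since $\det(R_1R_2R_3)=-1$, we conclude that
\begin{equation}\label{eigen}
R_1R_2R_3\ \text{ is semisimple with eigenvalues }\ t,\ t,\ -t^{-2}.
\end{equation}

\begin{lemma}\label{l:burau}
The monodromy group of the local system $B$ on $U$ is $\SL_3$. Every element of $\GL_2(\ZZ)$ carries $B$ to $B$ or to its dual $B^*$.
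\end{lemma}

\begin{proof}
A $\Delta$-stable subspace on which some $R_i$ acts nontrivially contains $e_i$. It then contains all the basis vectors, because all $c_{ik}$ are nonzero. By \eqref{eigen} no nonzero vector is fixed by $\Delta$. So $B$ is irreducible under $\Delta$.

Let $H$ be the Zariski closure of the image of $\Delta$. By \eqref{eigen}, $H^\circ$ contains a one-dimensional torus with weights $1,1,-2$. Suppose that $H^\circ$ is reducible. By Clifford theory it then has three distinct characters on $B$, and $\Delta$ permutes the three eigenlines transitively. Each $R_i$ induces a transposition or the identity, and at least two different transpositions occur. Hence $R_1R_2R_3$ induces a nontrivial permutation. Two of its eigenvalues then differ by a root of unity of order $2$ or $3$, contrary to \eqref{eigen}.

Thus $H^\circ$ is an irreducible connected subgroup of $\SL_3$, so it is $\SO_3$ or $\SL_3$. The torus above excludes $\SO_3$. Since $\pi_1(U)$ has index two in $\Delta$ and acts with determinant one, this proves the first assertion.

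Next consider the tuple $(R_1,R_2,R_3,(R_1R_2R_3)^{-1})$. Each entry has a centralizer of dimension $5$ in $\GL_3$, and $4\cdot5=2\cdot3^2+2$. By Katz's rigidity criterion \cite[Theorem 1.1.2]{KaR}, every tuple with product $1$ whose entries lie in the same conjugacy classes is simultaneously conjugate to this one. The automorphisms
\[
(a,b,c)\mapsto(aba,a,c),\qquad (a,b,c)\mapsto(a,bcb,b)
\]
of $\Delta$ fix $abc$, so they preserve the isomorphism class of $B$. The automorphism $(a,b,c)\mapsto(c,b,a)$ inverts $abc$, so it carries $B$ to $B^*$. These three automorphisms send $(x,y)$ to $(x,xy)$, $(xy^{-1},y)$ and $(y^{-1},x^{-1})$. Their images therefore generate $\GL_2(\ZZ)$.
\end{proof}

\subsection{Three admissible local systems}
Let $A$ and $W$ be the local systems obtained from $B$ by the irreducible representations of $\PGL_3$ of dimensions $8$ and $27$. They are determined by
\[
B\otimes B^*=\CC\oplus A,\qquad \mathrm{Sym}^2B\otimes\mathrm{Sym}^2B^*=(B\otimes B^*)\oplus W.
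\]

\begin{proposition}\label{p:seeds}
\begin{enumerate}
\item The local systems $A$ and $W$ are admissible of sign $+1$ and have no self-twist, and $u$ is not unipotent on either of them. We have
\[
(r(A),\chi(A))=(8,4),\qquad (r(W),\chi(W))=(27,18).
\]
\item There is an admissible local system $A'$ such that $\chi(A')$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both representations of $\PGL_3$ are orthogonal. In particular, $A$ and $W$ do not change when $B$ is replaced by $B^*$. They are defined over $\QQ(t)$. So they are irreducible and invariant by Lemma \ref{l:burau}. A self-twist $\eta$ would occur in $\End(A)$ or $\End(W)$, and so would be a character of $\PGL_3$. It is therefore trivial.

By \eqref{eigen}, $u$ is semisimple on $B$ with eigenvalues $t^2,t^2,t^{-4}$. Its fixed space has dimension $2^2+1^2=5$ on $B\otimes B^*$, and dimension $3^2+2^2+1^2=14$ on $\mathrm{Sym}^2B\otimes\mathrm{Sym}^2B^*$. Thus $\dim A^u=4$ and $\dim W^u=9$.

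(2) Since $A$ is self-dual and is fixed by $-1\in\GL_2(\ZZ)$, we have $A^\vee\cong A$. By Lemma \ref{l:conn}, $\cG(A)$ is then a connected semisimple group with a faithful, irreducible, self-dual representation of dimension $4$. So it is $\Sp_4$, or $\SO_4$, or $\SL_2$ acting by the symmetric cube. In these three cases the simple constituents of $A*A$ have Euler characteristics
\[
1,\,5,\,10;\qquad 1,\,3,\,3,\,9;\qquad 1,\,3,\,5,\,7.
\]
In each case a unique constituent $A'$ has the largest odd Euler characteristic, and $A'\neq\delta$. The object $A*A$ is invariant and Verdier self-dual, so by uniqueness the same holds for $A'$. The eigenvalues of $u$ on $A'$ are powers of $t$ by Lemma \ref{l:conv}(3).
\end{proof}

\section{Proof of Theorem \ref{t:construct}}\label{s:proof}

Let $Q$ be the set of quotients $\alpha/\beta$ with $\alpha\in\Sigma(V_0)\cup\Sigma(V)$ and $\beta\in\Sigma(V)$. Assume \eqref{generic}. Put $K_0=V_0$, and $K_i=[N_i]_*V$ for $1\leq i\leq s$. By Lemma \ref{l:isog} the $K_i$ are simple and the sets $\Sigma(K_i)$ are pairwise disjoint.

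\subsection{First step: irreducibility}
By Lemma \ref{l:goursat}, the Tannaka group of $\bigoplus K_i$ is $\prod\cG(K_i)$. The convolution $V_{\underline N}$ corresponds to an external tensor product of irreducible representations of the factors, so it is simple. Lemmas \ref{l:conv}(2) and \ref{l:isog} give the formulas in part (2) of the theorem. In particular $V_{\underline N}\neq\delta$, so it is the middle extension of an irreducible local system of rank at least $2$.

\subsection{Second step: there is no self-twist}
Suppose that $V_{\underline N}\otimes\eta\cong V_{\underline N}$. Then
\begin{equation}\label{selftwist}
(K_0\otimes\eta)*\cdots*(K_s\otimes\eta)\cong K_0*\cdots*K_s .
\end{equation}
Put $L_i=K_i\oplus(K_i\otimes\eta)$. By \eqref{twist} and Lemma \ref{l:goursat} we have $\Sigma(L_i)=\Sigma(K_i)$, and therefore $\cG(\bigoplus L_i)=\prod\cG(L_i)$. Both sides of \eqref{selftwist} are external tensor products of irreducible representations of the groups $\cG(L_i)$. Restricting to $\cG(L_0)$, we get $V_0\otimes\eta\cong V_0$. So $\eta$ is trivial.

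\subsection{Third step: admissibility}
The object $V_{\underline N}$ is invariant, because $\GL_2(\ZZ)$ and $\Aut(\CC/\QQ(t))$ commute with the operations that define it. The first step also applies to each partial convolution $K_0*\cdots*K_i$. So we may apply Lemma \ref{l:conv}(4) repeatedly. It shows that $V_{\underline N}$ is self-dual of the stated sign.

By Lemmas \ref{l:conv}(3) and \ref{l:isog},
\[
\Phi(V_{\underline N})\cong\Phi(V_0)\otimes\Phi(V)^{\otimes s}.
\]
Hence all eigenvalues of $u$ on $V_{\underline N}$ are powers of $t$. This completes the proof of (1).

If $u$ is not unipotent on $V_0$, then by self-duality it has two distinct eigenvalues $t^k$ and $t^{-k}$ on $\Phi(V_0)$. It then has two distinct eigenvalues on $\Phi(V_{\underline N})$. This proves (3). \qed

\section{Global monodromy}\label{s:mono}

In this section we prove Theorem \ref{t:mono}. It is a familiar principle that a primitive linear group is large if it contains an element with a fixed space of small codimension; see \cite{GS}. We give a direct argument in our situation.

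Write $r=r(V)$ and $\chi=\chi(V)$. Let $G\subset\GL(V)$ be the monodromy group and $\frg$ its Lie algebra. The group $G$ is reductive, since $V$ is irreducible.

\subsection{The neutral component is irreducible}
Let $C\subset G$ be the Zariski closure of the group generated by $u$, and let $\frc=\Lie C$. The eigenvalues of $u$ generate a torsion-free group, so $C$ is connected. Every element of $\frc$ annihilates $V^u$, and so has rank at most $\chi$ on $V$.

Since $u\in G^\circ$, the group $G/G^\circ$ is abelian. Hence $\End_{G^\circ}(V)$ is a sum of characters of $G$. Each of them is a self-twist of $V$, so it is trivial. Thus $\End_{G^\circ}(V)=\End_G(V)=\CC$, and $G^\circ$ is irreducible. Its center consists of scalars that preserve a bilinear form, so $G^\circ$ is semisimple.

\subsection{The Lie algebra is simple}
The quotient of $G$ by the closed normal subgroup generated by $C$ is commutative. So this subgroup contains $G^\circ$, and the $G$-conjugates of $\frc$ generate $\frg$.

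Write $\frg=\bigoplus\frg_i$ as a sum of simple ideals, and correspondingly $V=\bigotimes V_i$. For each $i$, some conjugate of $\frc$ contains an element $X$ with a nonzero component in $\frg_i$. Choose $Y\in\frg_i$ with $[X,Y]\neq0$. Then $[X,Y]$ is a nonzero element of $\frg_i$ of rank at most $2\chi$. On the other hand, every nonzero element of $\frg_i$ has rank at least $r/\dim V_i$. Therefore $r/\dim V_i\leq2\chi$ for all $i$.

If there were at least two ideals, we would get
\[
r\leq\frac r{\dim V_1}\cdot\frac r{\dim V_2}\leq4\chi^2,
\]
contrary to our hypothesis. So $\frg$ is simple.

\subsection{The representation is standard}
The elements of $\frg$ of rank at most $\chi$ form a nonzero closed cone that is stable under $G^\circ$. The only closed orbit in $\mathbb P(\frg)$ is that of a long root vector. So the long root vectors have rank at most $\chi$. If there are short roots, then each short root vector is the bracket of a long root vector with another root vector. Hence all root vectors have rank at most $2\chi$.

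Let $l$ be the rank of $\frg$. The $2l$ Chevalley generators have no common kernel on $V$, so
\begin{equation}\label{rankbound}
r\leq4l\chi .
\end{equation}
Since $r>32\chi^2$, we get $l>8\chi\geq8$. Thus $\frg$ is classical of rank at least $9$.

For such a Lie algebra, Weyl's dimension formula shows that every nontrivial irreducible representation, other than the standard one and its dual, has dimension at least $l(l+1)/2$. If $V$ were such a representation, then \eqref{rankbound} would give $r\geq l^2/2\geq r^2/(32\chi^2)$, contrary to our hypothesis. So $V$ is the standard representation or its dual. As $V$ is self-dual, $G^\circ$ is $\SO(V)$ or $\Sp(V)$, according to the sign. \qed

\section{Finite quotients}\label{s:finite}

\subsection{Strong approximation}\label{ss:strong}
We use two known results. Let $\mathbf G$ be a simple complex algebraic group of adjoint type. Let $\Gamma\subset\mathbf G(\CC)$ be a finitely generated Zariski dense subgroup, and let $k$ be the field generated by the traces $\Tr\Ad(\gamma)$, $\gamma\in\Gamma$.
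\begin{enumerate}
\item (Vinberg \cite{Vi}.) The group $\mathbf G$ has a $k$-structure for which $\Gamma\subset\mathbf G(k)$.
\item (Weisfeiler \cite[Theorem 1.1]{We}, applied to the inverse image of $\Gamma$ in the simply connected cover.) Let $R$ be a finitely generated ring with fraction field $k$, over which $\mathbf G$ extends to an adjoint group scheme with $\Gamma\subset\mathbf G(R)$. Then there is a nonzero $f\in R$ such that, for every maximal ideal $\mathfrak m$ not containing $f$, the image of $\Gamma$ in $\mathbf G(R/\mathfrak m)$ contains the commutator subgroup of $\mathbf G(R/\mathfrak m)$.
\end{enumerate}
The following remark will show that in our case the image is exactly the commutator subgroup.

\begin{lemma}\label{l:twogroup}
Every homomorphism from $\Aut(F_2)$ to a finite $2$-group is trivial on the inner automorphisms.
\end{lemma}

\begin{proof}
The automorphism $x\mapsto y$, $y\mapsto(xy)^{-1}$ has order $3$, so it lies in the kernel. Hence the inner automorphisms defined by $x$, $y$ and $(xy)^{-1}$ have the same image $g$. Then $g^3=1$, and so $g=1$.
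\end{proof}

\subsection{Proof of Theorem \ref{t:finite}}
Let $\rho\colon F_2\to\GL(V)$ be the monodromy representation, and let $\mathbf G$ be the adjoint group of $G^\circ$. By Theorem \ref{t:mono} it has type $B$, $C$ or $D$, and its rank is at least $9$.

\smallskip\noindent\textbf{Step I. Extension to $\Aut(F_2)$.}
Since $V$ is invariant, for each $\varphi\in\Aut(F_2)$ there is $g_\varphi\in\GL(V)$ with $\rho\circ\varphi=g_\varphi\rho g_\varphi^{-1}$. It is unique up to a scalar, and it normalizes $G^\circ$. We obtain a homomorphism
\[
\Theta\colon\Aut(F_2)\to\Aut(\mathbf G).
\]
Identify $F_2$ with its group of inner automorphisms, and put $\Gamma=\Theta(F_2)$. The group $\Aut(\mathbf G)/\mathbf G$ has order at most $2$. So $\Gamma\subset\mathbf G(\CC)$ by Lemma \ref{l:twogroup}. It is Zariski dense by the definition of $\mathbf G$.

\smallskip\noindent\textbf{Step II. The trace field.}
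Let $k$ be the trace field of $\Gamma$, as in \S\ref{ss:strong}. Invariance under $\Aut(\CC/\QQ(t))$ shows that the character of $\rho$ takes values in $\QQ(t)$. The adjoint representation is $\mathrm{Sym}^2V$ or $\wedge^2V$, so $k\subset\QQ(t)$.

The eigenvalues of $\Ad(u)$ are powers of $t$. They are not all equal to $1$, because $u$ is not unipotent. Hence $\Tr\Ad(u)$ is a nonconstant Laurent polynomial in $t$, and $k\neq\QQ$. By L\"uroth's theorem $k=\QQ(z)$ for some transcendental $z$.

\smallskip\noindent\textbf{Step III. Reduction.}
Give $\mathbf G$ the $k$-structure of \S\ref{ss:strong}(1). Each automorphism $\Theta(\varphi)$ preserves the Zariski dense set $\Gamma$ of $k$-points, so it is defined over $k$. The group $\Aut(F_2)$ is finitely generated. Hence there is a nonzero $f\in\ZZ[z]$ such that $\mathbf G$ extends to an adjoint group scheme over $R=\ZZ[z,1/f]$ and all the $\Theta(\varphi)$ extend to automorphisms of this group scheme. Replacing $f$ by a multiple, we may assume that the conclusion of \S\ref{ss:strong}(2) holds for every maximal ideal of $R$.

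Let $p>\max(3,\deg f)$ be a prime that does not divide the leading coefficient of $f$, and let $q$ be a power of $p$. At least $p$ elements generate $\FF_q$ over $\FF_p$, so one of them is not a root of $f$. It defines a surjection $R\to\FF_q$, and hence a homomorphism
\[
\overline\Theta\colon\Aut(F_2)\to\Aut(\mathbf G)(\FF_q).
\]
Let $S$ be the commutator subgroup of $\mathbf G(\FF_q)$. It is the finite simple group named in the theorem, and $\overline\Theta(F_2)\supset S$.

Since $\mathbf G$ has type $B$, $C$ or $D$ and is not of type $D_4$, the quotient $\Aut(\mathbf G)(\FF_q)/S$ is a $2$-group. By Lemma \ref{l:twogroup} we get $\overline\Theta(F_2)=S$. The kernel of $F_2\to S$ is $F_2\cap\ker\overline\Theta$. It is normal in $\Aut(F_2)$, that is, characteristic in $F_2$. \qed

\subsection{Proof of the Main Theorem}\label{ss:main}
We apply Theorem \ref{t:construct} to the local systems of Proposition \ref{p:seeds}, in the three ways listed below. Here $m=\sum N_i^2$, and $c=\chi(A')$ is odd.
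\[
\begin{array}{c|c|c|c|c|c}
\text{type}&V_0&V&s&\chi(V_{\underline N})&r(V_{\underline N})\\ \hline
B&W&A'&4&18c^4&27c^4+18\,r(A')\,c^3m\\
C&A&A&5&4^6&2^{13}(m+1)\\
D&A&A&4&4^5&2^{11}(m+1)
\end{array}
\]
By Theorem \ref{t:construct}(1) the sign is $-1$ in the second row and $+1$ in the third. In the first row the rank is odd, so the sign is $+1$.

By Lemma \ref{l:squares} below, condition \eqref{generic} can be met for all large $m$ when $s=5$, and for all large odd $m$ when $s=4$. So the ranks in the first row include all large members of an arithmetic progression of odd numbers. Those in the second row include all large multiples of $2^{13}$, and those in the third include all large multiples of $2^{12}$.

In each row the Euler characteristic is constant, so $r(V_{\underline N})>32\chi(V_{\underline N})^2$ for large $m$. By Theorem \ref{t:construct}(3), $u$ is not unipotent on $V_{\underline N}$. Theorem \ref{t:finite} now gives (B), (C) and (D). \qed

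\section{Appendix: Sums of squares in general position}

\begin{lemma}\label{l:squares}
Let $Q$ be a finite set of positive rational numbers. Every sufficiently large odd integer is a sum of the squares of four positive integers satisfying \eqref{generic}. Every sufficiently large integer is a sum of the squares of five such integers.
\end{lemma}

\begin{proof}
By Jacobi's formula an odd integer $m$ has at least $8m$ representations $m=N_1^2+\cdots+N_4^2$ with $N_i\in\ZZ$. We discard those that satisfy an equation $N_i=0$, $N_i^2=\lambda$ or $N_i^2=\lambda N_k^2$, with $\lambda\in Q$ and $i\neq k$. There are finitely many such equations. Each of them leaves $O(m^{1/2})$ choices for some two of the coordinates. By the divisor bound for sums of two squares, there are then $O(m^{1/4})$ choices for the other two. So only $O(m^{3/4})$ representations are discarded. For large $m$ one remains, and we take the absolute values of its entries.

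For five squares, fix an even and an odd positive integer whose squares are not in $Q$. Given $m$, let $N_5$ be the one for which $m-N_5^2$ is odd. Now apply the first assertion to $m-N_5^2$, with $Q$ replaced by $Q\cup N_5^2Q\cup N_5^2Q^{-1}$.
\end{proof}

\end{document}
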